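\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\qM}{$q$-matroid}
\newcommand{\spn}[1]{\langle #1\rangle}
\newenvironment{alphalist}{\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]}{\end{enumerate}}
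\newenvironment{romanlist}{\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]}{\end{enumerate}}

\begin{document}
\title{Components of $q$-Matroids and a Krull--Schmidt Theorem for Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gluesing-Luerssen and Jany proved that a \qM{} is a direct sum of irreducible \qM{}s in an essentially unique way.
We show that this is an instance of a uniqueness theorem that needs nothing but submodularity.
Call a direct decomposition of the ground space a splitting if the rank is additive on it.
Then any two splittings that cannot be refined have equivalent parts, and these parts can be exchanged one at a time.
This holds for every submodular function on every modular lattice of finite length.
It yields a finer unique decomposition of \qM{}s, extends the theorem on direct sums to $q$-polymatroids, and contains Ore's theorem.
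We also give a $q$-analogue of Whitney's equivalence relation, whose existence had been left open.
It is defined by means of circuits, and its classes span the irreducible summands.
\end{abstract}

\section{Introduction}\label{S-Intro}

Replacing the subsets of a finite set by the subspaces of a finite vector space~$E$ turns the rank axioms of a matroid into those of a \qM{}~\cite{JuPe18}.
Allowing real rank values leads to $q$-polymatroids \cite{GJLR20,Shi19}.
Both arise from rank-metric codes.
One of the places where the theory departs from that of matroids is the direct sum.
If $E=E_1\oplus E_2$, then the restrictions to~$E_1$ and~$E_2$ and the identity $\rho(E)=\rho(E_1)+\rho(E_2)$ do not determine the rank function~$\rho$.
Ceria and Jurrius~\cite{CeJu21} observed this and singled out one solution as the direct sum.

Gluesing-Luerssen and Jany~\cite{GLJ23} determined the cyclic flats of this direct sum.
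They deduced that every \qM{} is a direct sum of irreducible ones and that the summands are unique up to equivalence \cite[Thms.~6.2 and~7.15]{GLJ23}.
Two matters remained open.
First, the theorem concerns only one way of joining two \qM{}s.
A \qM{} represented by a block diagonal matrix may well be irreducible, and then the theorem says nothing about its blocks.
Second, the components of a matroid are the classes of Whitney's relation of lying in a common circuit~\cite{Whi35}, and no relation with this property was known for \qM{}s; see \cite[Sec.~8]{CeJu21} and \cite[Sec.~1]{GLJ23}.
Since then, unique factorization has been proved for a different operation, the free product~\cite{ABF24}, cyclic flats have been studied for polymatroids on complemented modular lattices~\cite{ByFu23}, and vertical connectivity has been introduced for \qM{}s~\cite{CJR26}.
To our knowledge neither matter has been settled. We settle both.

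Call $E=A_1\oplus\dots\oplus A_t$ a splitting if $\rho(E)=\sum_i\rho(A_i)$, and call a nonzero space connected if it has no proper splitting.
Every direct sum is a splitting, but not conversely, and a \qM{} may have many splittings into connected parts.
Our first main result, Theorem~\ref{T-KS}, states that the parts are nevertheless unique up to equivalence and that they can be exchanged like the elements of two bases.
The only hypotheses are that the lattice is modular of finite length and that the function is submodular.
The function need not be integral, bounded or monotone, and it may take values in any partially ordered abelian group.
In Section~\ref{S-DirSum} we show that the direct-sum decompositions of a \qM{} are exactly the splittings of a second submodular function.
Hence the theorem of Gluesing-Luerssen and Jany is a special case of Theorem~\ref{T-KS}, and it extends to $q$-polymatroids and to polymatroids on modular lattices (Theorem~\ref{T-UniqueDS}).

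In Section~\ref{S-Whitney} we turn to Whitney's relation.
Its literal $q$-analogue is not transitive (Example~\ref{E-NotTrans}).
We discard those circuits whose dependence is already forced by subadditivity, and call the remaining ones essential.
In a matroid every circuit is essential.
Our second main result, Theorem~\ref{T-Whitney}, gives an equivalence relation on the points of the essential circuits.
Its classes span precisely the irreducible summands of dimension at least~$2$ of a loopless \qM.

For the zero function, Theorem~\ref{T-KS} is Ore's lattice version of the Krull--Schmidt theorem~\cite{Ore36}.
Our proof follows the classical route through Fitting's lemma and an exchange argument; lattice versions of Fitting's lemma can be found in \cite{Hos51,Szi07}.
The new ingredient is that projections along a splitting do not increase rank differences, and that this property forces the Fitting decomposition to be a splitting again.
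The idea of detecting direct sums by cyclic flats is taken from~\cite{GLJ23}.

\medskip
\textbf{Notation:}
Throughout, $\cL$ is a modular lattice of finite length with least element~$0$ and greatest element~$E$.
We denote join, meet and height by $+$, $\cap$ and $\dim$, and the interval $[0,A]$ by $\cL(A)$.
The main example is the \emph{subspace lattice} of a finite-dimensional vector space~$E$ over $\F=\F_q$.
We write $A=A_1\oplus\dots\oplus A_t$ if $A=\sum_i A_i$ and $\dim A=\sum_i\dim A_i$.
Results of \cite{CeJu21,GLJ23} are numbered as in the arXiv versions.

\section{Basic Notions of $q$-Matroids and Submodular Functions}\label{S-Basics}

This section contains the definitions and the one fact about cyclic flats that we need.
We freely use the following properties of modular lattices of finite length~\cite{Bir67}.
We have $\dim(X+Y)+\dim(X\cap Y)=\dim X+\dim Y$.
The map $X\mapsto X+B$ is an isomorphism $[A\cap B,A]\to[B,A+B]$ with inverse $Y\mapsto Y\cap A$.
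If $A=A_1\oplus\dots\oplus A_t$, then the elements $X_1\oplus\dots\oplus X_t$ with $X_i\leq A_i$ form a sublattice, in which sums and intersections are taken componentwise.

\begin{defi}\label{D-Submod}
Let $\Gamma$ be a partially ordered abelian group. A map $f:\cL\to\Gamma$ is \emph{submodular} if $f(0)=0$ and
\[
   f(X+Y)+f(X\cap Y)\leq f(X)+f(Y)\quad\text{for all }X,Y\in\cL.
\]
An \emph{equivalence} from~$A$ to~$B$ is a lattice isomorphism $\alpha:\cL(A)\to\cL(B)$ such that $f(\alpha(X))=f(X)$ for all $X\leq A$.
If one exists, we write $f|_A\approx f|_B$.
\end{defi}

In the subspace lattice, all equivalences constructed below are induced by linear isomorphisms.
They are thus equivalences in the stricter sense of \cite[Def.~2.4]{GLJ23}.

\begin{defi}\label{D-Poly}
A \emph{polymatroid} on~$\cL$ is a pair $\cM=(E,\rho)$, where $\rho:\cL\to\R$ is submodular and both~$\rho$ and the nullity $\nu=\dim-\rho$ are (weakly) increasing.
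On a subspace lattice we call~$\cM$ a \emph{$q$-polymatroid}, and a \emph{\qM} if moreover~$\rho$ is integer-valued.
An element~$X$ is a \emph{flat} if $\rho(Y)>\rho(X)$ for all $Y>X$, and it is \emph{cyclic} if $\nu(Y)<\nu(X)$ for all $Y<X$.
The collection of cyclic flats is denoted by $\cZ(\cM)$, and the restriction of~$\cM$ to $\cL(A)$ by $\cM|_A$.
\end{defi}

On a subspace lattice the monotonicity of~$\nu$ amounts to the familiar axiom $\rho\leq\dim$.
For \qM{}s, flats and cyclic spaces have their usual meaning \cite[Sec.~3]{GLJ23}.
For polymatroids our notion of cyclicity differs from that in~\cite{ByFu23}.
A subspace~$V$ of a \qM{} is \emph{independent} if $\rho(V)=\dim V$ and \emph{dependent} otherwise, and a \emph{circuit} is a minimal dependent space.
The rank of~$V$ is the largest dimension of an independent subspace of~$V$~\cite{JuPe18}.
The uniform \qM{} $\cU_{k,n}$ has an $n$-dimensional ground space and rank function $\min\{k,\dim V\}$.

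For $V,X\in\cL$ set
\[
   \delta(V,X)=\dim(V+X)-\dim X=\dim V-\dim(V\cap X).
\]
This is increasing in~$V$ and decreasing in~$X$, and it satisfies
\begin{align}
   \delta(V,Y)&\leq\delta(V,X)+\delta(X,Y),\label{e-tri}\\
   \delta(V+W,X+Y)+\delta(V\cap W,X\cap Y)&\leq\delta(V,X)+\delta(W,Y).\label{e-deltasub}
\end{align}
The first inequality follows from $\delta(V,Y)\leq\delta(V+X,Y)=\delta(V,X+Y)+\delta(X,Y)$.
The second follows from $(V\cap W)+(X\cap Y)\leq(V+X)\cap(W+Y)$.

For \qM{}s, parts~(a) and~(b) of the next lemma are \cite[Cor.~4.6]{GLJ23}; see also~\cite{AlBy22}.

\begin{lemma}\label{L-CF}
Let $\cM=(E,\rho)$ be a polymatroid and $V\in\cL$.
\begin{alphalist}
\item $\rho(V)\leq\rho(X)+\delta(V,X)$ for all $X\in\cL$.
\item Equality holds in (a) for some cyclic flat~$X$.
\item If~$V$ is a cyclic flat, then equality holds in (a) only for $X=V$.
\end{alphalist}
\end{lemma}

\begin{proof}
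Since~$\rho$ and~$\nu$ are increasing, we have
\[
  \rho(V)\leq\rho(V+X)\leq\rho(X)+\delta(V,X)\quad\text{and}\quad \rho(V)\leq\rho(V\cap X)+\delta(V,X)\leq\rho(X)+\delta(V,X).
\]
This proves~(a). Equality forces $\rho(V+X)=\rho(V)$ and $\nu(V\cap X)=\nu(V)$, which proves~(c).

For~(b) choose $F\geq V$ maximal with $\rho(F)=\rho(V)$, and then $Z\leq F$ minimal with $\nu(Z)=\nu(F)$.
Then~$F$ is a flat, $Z$ is cyclic, and $\rho(Z)+\delta(V,Z)\leq\rho(Z)+\delta(F,Z)=\rho(F)=\rho(V)$.
It remains to see that~$Z$ is a flat.
Let $Y\geq Z$ with $\rho(Y)=\rho(Z)$.
Then $\rho(F\cap Y)=\rho(Y)$, so submodularity gives $\rho(F+Y)\leq\rho(F)$, and thus $Y\leq F$.
Hence $\nu(Z)\leq\nu(Y)\leq\nu(F)=\nu(Z)$, and we obtain $\dim Y=\dim Z$.
\end{proof}

\section{Splittings and Fitting's Lemma}\label{S-Split}

We introduce splittings and a class of maps that contains the associated projections.
The goal of the section is Fitting's lemma for these maps.
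Here and in the next section, $f:\cL\to\Gamma$ is an arbitrary submodular function.

\begin{defi}\label{D-Split}
A decomposition $A=A_1\oplus\dots\oplus A_t$ is a \emph{splitting} if $f(A)=\sum_i f(A_i)$.
In this case we write $A=A_1\boxplus\dots\boxplus A_t$.
An element $A\neq0$ is \emph{connected} if it has no splitting into two nonzero parts.
\end{defi}

For a \qM{}, a splitting of~$E$ into two parts of positive rank is a vertical $1$-separation in the sense of~\cite{CJR26}.

Submodularity gives $f(X\oplus Y)\leq f(X)+f(Y)$.
Therefore splittings can be coarsened: if we divide the parts of a splitting into groups, then each group is a splitting of its sum, and these sums form a splitting of~$A$.
Clearly a splitting can also be refined by splitting one of its parts.
The following lemma is standard; for \qM{}s compare \cite[Sec.~3]{CeJu21}.

\begin{lemma}\label{L-Add}
Let $A=A_1\boxplus\dots\boxplus A_t$ and $X_i\leq A_i$. Then $\sum_i X_i=X_1\boxplus\dots\boxplus X_t$.
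\end{lemma}

\begin{proof}
By induction we may assume $t=2$.
Submodularity for the pair $X_1+A_2,\,A_1$ gives
\[
  f(X_1+A_2)\geq f(A)+f(X_1)-f(A_1)=f(X_1)+f(A_2).
\]
For the pair $X_1+X_2,\,A_2$ it now gives $f(X_1+X_2)\geq f(X_1+A_2)+f(X_2)-f(A_2)\geq f(X_1)+f(X_2)$.
The opposite inequality always holds.
\end{proof}

\begin{rem}\label{R-Mono}
Order $\Z\times\Gamma$ lexicographically.
The function $X\mapsto(\dim X,f(X))$ is submodular and increasing, and it has the same splittings and the same equivalences as~$f$.
In this and the next section we therefore assume, without loss of generality, that~$f$ is increasing.
\end{rem}

\begin{defi}\label{D-Strong}
A map $\varphi:\cL(A)\to\cL(B)$ is \emph{strong} if the following hold for all $X,Y\leq A$.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt,topsep=2pt]
\item $\varphi(0)=0$ and $\varphi(X+Y)=\varphi(X)+\varphi(Y)$. Thus there is a largest element $\ker\varphi$ that is mapped to~$0$.
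\item $\varphi$ maps $\cL(X)$ onto $\cL(\varphi(X))$, and $\dim\varphi(X)=\dim X-\dim(X\cap\ker\varphi)$.
\item If $Y\leq X$, then $f(\varphi(X))-f(\varphi(Y))\leq f(X)-f(Y)$.
\end{enumerate}
\end{defi}

Every linear map satisfies (S1) and~(S2). Condition~(S3) is the rank inequality for strong maps of matroids.
For a splitting $U=A\boxplus A'$ we define the \emph{projection} onto~$A$ along~$A'$ as
\[
   \pi_A:\cL(U)\longrightarrow\cL(A),\quad X\longmapsto(X+A')\cap A.
\]
In a subspace lattice it is induced by the linear projection. The modular law gives
\begin{equation}\label{e-proj}
   \pi_A(X)+A'=X+A'\qquad\text{and}\qquad \pi_A(X)+\pi_{A'}(X)=(X+A')\cap(X+A)\geq X.
\end{equation}

\begin{lemma}\label{L-Strong}
Projections along splittings are strong. Restrictions and composites of strong maps are strong.
\end{lemma}

\begin{proof}
The map $\pi=\pi_A$ is $X\mapsto X+A'$ followed by an isomorphism $[A',U]\to\cL(A)$.
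This gives~(S1), $\ker\pi=A'$, and the dimension formula.
If $W\leq\pi(X)$, then $X'=(W+A')\cap X$ satisfies $X'+A'=(W+A')\cap(X+A')=W+A'$, and so $\pi(X')=W$. Thus (S2) holds.
By \eqref{e-proj} and Lemma~\ref{L-Add} we have $f(\pi(X))=f(X+A')-f(A')$.
Hence for $Y\leq X$ submodularity and monotonicity imply
\[
   f(\pi(X))-f(\pi(Y))=f(X+A')-f(Y+A')\leq f(X)-f\big(X\cap(Y+A')\big)\leq f(X)-f(Y).
\]

The statement on restrictions is clear.
For a composite $\psi\varphi$ only the dimension formula needs proof.
Let $K=\ker\psi\varphi$. Then $\ker\varphi\leq K$, and $\varphi(X\cap K)=\varphi(X)\cap\ker\psi$ because~$\varphi$ maps $\cL(X)$ onto $\cL(\varphi(X))$.
Therefore
\[
  \dim(X\cap K)=\dim(X\cap\ker\varphi)+\dim(\varphi(X)\cap\ker\psi)=\dim X-\dim\psi\varphi(X).\qedhere
\]
\end{proof}

\begin{prop}\label{P-Fitting}
Let $\theta:\cL(A)\to\cL(A)$ be strong. Then $A=\theta^N(A)\boxplus\ker\theta^N$ for all large~$N$.
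As a consequence, if~$A$ is connected, then either $\theta(A)=A$ or $\theta^N(A)=0$ for some~$N$.
\end{prop}

\begin{proof}
The chain $A\geq\theta(A)\geq\theta^2(A)\geq\dots$ becomes stationary.
For large~$N$, set $I=\theta^N(A)$ and $K=\ker\theta^N$, so that $\theta^N(I)=I$.
The map~$\theta^N$ is strong.
Applying~(S2) to~$I$ and to~$A$, we find $I\cap K=0$ and $\dim I=\dim A-\dim K$. Hence $A=I\oplus K$.
Condition~(S3) for $K\leq A$ reads $f(I)\leq f(A)-f(K)$, and submodularity gives the opposite inequality.
If~$A$ is connected, then $I=A$ or $I=0$.
\end{proof}

\section{Decomposition into Connected Components}\label{S-KS}

We now prove that the parts of a splitting into connected elements are unique up to equivalence.
The usual proof for modules rests on the locality of endomorphism rings.
We have no addition of strong maps at our disposal, and use the second part of~\eqref{e-proj} instead.
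Two lemmas are needed.

\begin{lemma}\label{L-Transfer}
Let $U=A\boxplus A'=B\boxplus B'$ and $C=\pi_B(A)$. Suppose that $U=C\oplus A'$.
Then $A\cap B'=0$, the map~$\pi_B$ restricts to an equivalence from~$A$ to~$C$, and
\[
   U=C\boxplus A',\qquad B=C\boxplus(B\cap A').
\]
\end{lemma}

\begin{proof}
We have $\dim C=\dim A$, and thus $A\cap B'=0$ by~(S2).
Hence~$\pi_B$ restricts to the composite of the isomorphisms $\cL(A)\to[B',A+B']=[B',C+B']\to\cL(C)$.
Since $\pi_A(C)=A$ and $\pi_B(A)=C$, condition~(S3) yields $f(A)\leq f(C)\leq f(A)$.
Therefore $U=C\boxplus A'$.
For $X\leq A$, condition~(S3) for $0\leq X$ gives $f(\pi_B(X))\leq f(X)$, and for $X\leq A$ it gives the opposite inequality.
Finally, $B=C+(B\cap A')$ by the modular law, and this is a splitting by Lemma~\ref{L-Add}.
\end{proof}

Given a splitting $U=B_1\boxplus\dots\boxplus B_s$, we write $B_j'=\sum_{l\neq j}B_l$ and denote by~$\pi_j$ the projection onto~$B_j$ along~$B_j'$.

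\begin{lemma}\label{L-Key}
Let $U=A\boxplus A'=B_1\boxplus\dots\boxplus B_s$, where~$A$ is connected. Then $U=\pi_j(A)\oplus A'$ for some~$j$.
\end{lemma}

\begin{proof}
We induct on~$s$, the case $s=1$ being trivial.
Set $B=B_1$ and $B'=B_1'$, and consider the strong maps $\theta=\pi_A\pi_B$ and $\theta'=\pi_A\pi_{B'}$ from $\cL(A)$ to itself.
If $\theta(A)=A$, then $\pi_B(A)+A'=U$ by~\eqref{e-proj}.
Since $\dim\pi_B(A)\leq\dim A$, this sum is direct and $j=1$ works.

Otherwise $\theta^N(A)=0$ for some~$N$ by Proposition~\ref{P-Fitting}. Let $X=\ker\theta'$.
Applying~$\pi_A$ to the inequality $X\leq\pi_B(X)+\pi_{B'}(X)$ from~\eqref{e-proj}, we obtain
\[
   X\leq\theta(X)+\theta'(X)=\theta(X).
\]
Iteration gives $X\leq\theta^N(X)=0$. Hence $\theta'(A)=A$ by~(S2), and as before $U=C\oplus A'$, where $C=\pi_{B'}(A)$.
By Lemma~\ref{L-Transfer} the element~$C$ is equivalent to~$A$, hence connected, and
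\[
   B'=C\boxplus(B'\cap A')=B_2\boxplus\dots\boxplus B_s.
\]
By induction there is $j\geq2$ such that $B'=D\oplus(B'\cap A')$, where $D=(C+B'')\cap B_j$ and $B''=\sum_{l\neq1,j}B_l$.
Using $A+B=C+B$ and the modular law, we compute
\[
   \pi_j(A)=(C+B''+B)\cap B'\cap B_j=(C+B'')\cap B_j=D.
\]
Now $D\cap A'=D\cap B'\cap A'=0$ and $\dim D=\dim C=\dim A$. Thus $U=\pi_j(A)\oplus A'$.
\end{proof}

\begin{cor}\label{C-Exchange}
Let $U=A\boxplus A'=B_1\boxplus\dots\boxplus B_s$, where~$A$ and all~$B_j$ are connected.
Then there is~$j$ such that~$\pi_j$ restricts to an equivalence from~$A$ to~$B_j$ and $U=B_j\boxplus A'=A\boxplus B_j'$.
\end{cor}

\begin{proof}
Take~$j$ from Lemma~\ref{L-Key} and apply Lemma~\ref{L-Transfer} with $B=B_j$.
Since~$B_j$ is connected and $C\neq0$, we have $C=B_j$.
The splitting $U=A\boxplus B_j'$ follows from $A\cap B_j'=0$, $\dim A=\dim B_j$ and $f(A)=f(B_j)$.
\end{proof}

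This brings us to the first main result. Its part~(b) is modeled on Brualdi's exchange property for the bases of a matroid~\cite{Bru69}.

\begin{theo}\label{T-KS}
Let~$f$ be a submodular function on a modular lattice of finite length, with values in a partially ordered abelian group.
Then~$E$ has a splitting into connected elements. If
\[
   E=A_1\boxplus\dots\boxplus A_t=B_1\boxplus\dots\boxplus B_s
\]
are two such splittings, then $s=t$ and the following hold.
\begin{alphalist}
\item The~$B_j$ can be numbered such that for all~$i$
\[
   f|_{A_i}\approx f|_{B_i}\quad\text{and}\quad E=B_1\boxplus\dots\boxplus B_i\boxplus A_{i+1}\boxplus\dots\boxplus A_t.
\]
\item The~$B_j$ can be numbered, possibly in another way, such that for all~$i$
\[
   f|_{A_i}\approx f|_{B_i}\quad\text{and}\quad E=A_1\boxplus\dots\boxplus A_{i-1}\boxplus B_i\boxplus A_{i+1}\boxplus\dots\boxplus A_t.
\]
\end{alphalist}
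In a subspace lattice the equivalences are induced by linear isomorphisms.
We call $f|_{A_1},\ldots,f|_{A_t}$ the \emph{connected components} of~$f$.
\end{theo}

\begin{proof}
Existence follows by induction on $\dim E$.

(a) Suppose that $E=B_1\boxplus\dots\boxplus B_{i-1}\boxplus A_i\boxplus\dots\boxplus A_t$, and let~$A'$ be the sum of the parts other than~$A_i$.
Corollary~\ref{C-Exchange} provides~$j$ with $f|_{A_i}\approx f|_{B_j}$ and $E=B_j\boxplus A'$.
Since $B_j\cap A'=0$, we have $j\geq i$, and we may renumber so that $j=i$.
After~$t$ steps $E=B_1\boxplus\dots\boxplus B_t$, and hence $s=t$.

(b) Call~$j$ a neighbor of~$i$ if $f|_{A_i}\approx f|_{B_j}$ and $E=B_j\boxplus A_i'$. Let $I\subseteq\{1,\ldots,t\}$.
Applying~(a) with the indices in~$I$ listed first, we obtain a set~$J$ with $|J|=|I|$ such that the~$B_j$, $j\in J$, and the~$A_l$, $l\notin I$, form a splitting of~$E$.
Fix $j\in J$ and let~$D$ be the sum of the parts of this splitting other than~$B_j$.
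Corollary~\ref{C-Exchange}, applied to $E=B_j\boxplus D=A_1\boxplus\dots\boxplus A_t$, provides~$i$ such that~$j$ is a neighbor of~$i$ and $E=A_i\boxplus D$.
The latter forces $i\in I$.
Thus~$I$ has at least $|I|$ neighbors, and Hall's marriage theorem gives the desired numbering.

All equivalences used are restrictions of projections or inverses of such, which proves the statement about linearity.
\end{proof}

\begin{rem}\label{R-Codes}
Let~$\cM$ be the \qM{} represented by $G\in\F_{q^m}^{k\times n}$, so that $\rho(V)$ is the dimension of the $\F_{q^m}$-span of $\{Gv^{\sf T}\mid v\in V\}$.
A decomposition of~$\F^n$ is a splitting exactly if these spans form a direct sum, that is, if~$G$ becomes block diagonal in adapted bases.
So the connected components of~$\cM$ are the \qM{}s of the indecomposable blocks of~$G$, and the ordinary Krull--Schmidt theorem for codes explains their uniqueness.
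That explanation is not available in general, since almost all \qM{}s are non-representable~\cite{DeKu24}.
\end{rem}

The next example shows that the decomposition into connected components is strictly finer than the one in~\cite{GLJ23}.
It also shows that uniqueness up to equivalence cannot be improved to uniqueness up to an automorphism.

\begin{exa}\label{E-Spread}
Let~$\cV$ be a set of $2$-dimensional subspaces of $E=\F^4$ that pairwise intersect trivially.
Put $\rho(V)=1$ for $V\in\cV$ and $\rho(V)=\min\{2,\dim V\}$ otherwise.
This defines a \qM{} $\cM_\cV$, which is irreducible unless $|\cV|=2$ \cite[Prop.~7.17]{GLJ23}.
Any two members of~$\cV$ form a splitting of~$E$.
Thus for $|\cV|\geq2$ the connected components are two copies of $\cU_{1,2}$. In particular, they do not determine the \qM.

Now let $q\geq3$ and let~$\cV$ consist of a regulus in a Desarguesian spread and one further member~$V_0$ of that spread.
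Three members determine a regulus, so~$\cV$ contains only one regulus, and every automorphism of~$\cM_\cV$ fixes~$V_0$.
Hence no automorphism carries a splitting that involves~$V_0$ to one that does not.
\end{exa}

\section{The Direct Sum as a Splitting}\label{S-DirSum}

In this section we define direct sums of polymatroids and recognize them as the splittings of an auxiliary function.
Unique decomposition then follows from Theorem~\ref{T-KS}.
Let $\cM=(E,\rho)$ be a polymatroid on~$\cL$. The symbol~$\boxplus$ refers to~$\rho$.

Given $E=E_1\oplus\dots\oplus E_t$, let~$\cT$ be the sublattice of all $X=X_1\oplus\dots\oplus X_t$ with $X_i\leq E_i$.
By Lemma~\ref{L-CF}(a) and subadditivity,
\begin{equation}\label{e-upper}
   \rho(V)\leq\sum_{i=1}^t\rho(X_i)+\delta(V,X)\quad\text{for all }V\in\cL,\ X\in\cT.
\end{equation}

\begin{defi}\label{D-DS}
We write $\cM=\cM|_{E_1}\oplus\dots\oplus\cM|_{E_t}$ if for every $V\in\cL$ some $X\in\cT$ attains equality in~\eqref{e-upper}.
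We then say that $E_1,\ldots,E_t$ \emph{decompose}~$\cM$.
If $E\neq0$ and no two nonzero elements decompose~$\cM$, then~$\cM$ is \emph{irreducible}.
\end{defi}

For \qM{}s and $t=2$ this is the direct sum of Ceria and Jurrius, by \cite[Prop.~5.4]{GLJ23}.
Lemma~\ref{L-Assoc} below extends the agreement to all~$t$.

\begin{rem}\label{R-Exist}
If~$\cL$ is finite, then arbitrary polymatroids $(E_i,\rho_i)$ have a direct sum, with rank function
\[
  \tau(V)=\min_{X\in\cT}\Big(\sum_i\rho_i(X_i)+\delta(V,X)\Big).
\]
Indeed, $\tau(0)=0$, and~$\tau$ and $\dim-\tau$ are increasing because $\delta(V,X)$ and $\dim V-\delta(V,X)$ are increasing in~$V$.
If the minima for~$V$ and~$W$ are attained at~$X$ and~$Y$, then using $X+Y$ for $V+W$ and $X\cap Y$ for $V\cap W$ proves submodularity by~\eqref{e-deltasub}.
For $V\leq E_i$ we have $\delta(V,X)=\delta(V,X_i)$, and thus $\tau(V)=\rho_i(V)$ by Lemma~\ref{L-CF}(a).
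\end{rem}

\begin{lemma}\label{L-Assoc}
Let $E=E_1\oplus\dots\oplus E_t$ and $E_1=A_1\oplus\dots\oplus A_r$.
Then $A_1,\ldots,A_r,E_2,\ldots,E_t$ decompose~$\cM$ if and only if $E_1,\ldots,E_t$ decompose~$\cM$ and $A_1,\ldots,A_r$ decompose~$\cM|_{E_1}$.
\end{lemma}

\begin{proof}
``$\Rightarrow$'' Let~$X$ attain equality for~$V$ with respect to the finer decomposition.
Merging its first~$r$ parts does not increase the right hand side of~\eqref{e-upper}.
If $V\leq E_1$, neither does deleting its other parts, because this leaves $V\cap X$ unchanged.

``$\Leftarrow$'' Let $X\in\cT$ attain equality for~$V$, and let $Y=Y_1\oplus\dots\oplus Y_r$ attain equality for~$X_1$ in~$\cM|_{E_1}$.
Set $X'=Y\oplus X_2\oplus\dots\oplus X_t$. Then $\delta(X,X')=\delta(X_1,Y)$, and~\eqref{e-tri} gives
\[
  \sum_l\rho(Y_l)+\sum_{i\geq2}\rho(X_i)+\delta(V,X')\leq\sum_{i\geq1}\rho(X_i)+\delta(V,X)=\rho(V).\qedhere
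\]
\end{proof}

Let $\cZ=\cZ(\cM)$, order $\R\times\Z^{\cZ}$ componentwise, and define
\[
   \hat\rho:\cL\longrightarrow\R\times\Z^{\cZ},\quad V\longmapsto\big(\rho(V),\,(\delta(V,Z))_{Z\in\cZ}\big).
\]
This function is submodular by~\eqref{e-deltasub}.
For \qM{}s, the last assertion of the following theorem is \cite[Thm.~6.2]{GLJ23}.

\begin{theo}\label{T-DSSplit}
Let $E=E_1\oplus\dots\oplus E_t$. The following are equivalent.
\begin{romanlist}
\item $E_1,\ldots,E_t$ decompose~$\cM$.
\item $E=E_1\oplus\dots\oplus E_t$ is a splitting for~$\hat\rho$.
\item $Z=(Z\cap E_1)\boxplus\dots\boxplus(Z\cap E_t)$ for all $Z\in\cZ$.
\end{romanlist}
In this case $\cZ=\{Z_1\oplus\dots\oplus Z_t\mid Z_i\in\cZ(\cM|_{E_i})\}$.
\end{theo}

\begin{proof}
The identity $\delta(E,Z)=\sum_i\delta(E_i,Z)$ says that $\dim Z=\sum_i\dim(Z\cap E_i)$, that is, $Z\in\cT$.
So (ii) means that $\rho(E)=\sum_i\rho(E_i)$ and $\cZ\subseteq\cT$.

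``(i) $\Rightarrow$ (ii)'' For a suitable $X\in\cT$ we have $\rho(E)=\sum_i(\rho(X_i)+\delta(E_i,X_i))\geq\sum_i\rho(E_i)$, and hence equality.
If $Z\in\cZ$ and $X\in\cT$ attains equality in~\eqref{e-upper} for $V=Z$, then $\rho(Z)\geq\rho(X)+\delta(Z,X)$.
Thus $Z=X\in\cT$ by Lemma~\ref{L-CF}(c).

``(ii) $\Rightarrow$ (iii)'' follows from Lemma~\ref{L-Add}, and ``(iii) $\Rightarrow$ (i)'' from Lemma~\ref{L-CF}(b).

Assume now that these conditions hold. Then $\rho,\nu$ and~$\delta$ are computed componentwise on~$\cT$.
Let $Z=Z_1\oplus\dots\oplus Z_t\in\cT$.
If $Z\in\cZ$, then enlarging or shrinking a single~$Z_i$ shows that~$Z_i$ is a cyclic flat of~$\cM|_{E_i}$.
Conversely, let all~$Z_i$ be cyclic flats of the~$\cM|_{E_i}$. By Lemma~\ref{L-CF}(b) there is $X\in\cZ\subseteq\cT$ with
\[
  \sum_i\rho(Z_i)=\rho(Z)=\rho(X)+\delta(Z,X)=\sum_i\big(\rho(X_i)+\delta(Z_i,X_i)\big).
\]
Lemma~\ref{L-CF}(a) and~(c) imply $X_i=Z_i$ for all~$i$. Hence $Z=X\in\cZ$.
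\end{proof}

\begin{theo}\label{T-UniqueDS}
Every polymatroid on a modular lattice of finite length is a direct sum of irreducible polymatroids, and the summands are unique up to order and equivalence.
Any two such decompositions have the exchange properties of Theorem~\ref{T-KS}, with direct sums in place of splittings.
For a $q$-polymatroid, any two are mapped to each other by a rank-preserving linear automorphism of~$E$.
\end{theo}

\begin{proof}
Let $E_1,\ldots,E_t$ decompose~$\cM$, and let $E_1=A_1\oplus A_2$.
By Lemma~\ref{L-Assoc} and Theorem~\ref{T-DSSplit}, the elements $A_1,A_2$ decompose~$\cM|_{E_1}$ if and only if $A_1,A_2,E_2,\ldots,E_t$ form a splitting for~$\hat\rho$.
This is the case if and only if $E_1=A_1\oplus A_2$ is a splitting for~$\hat\rho$.
Hence the decompositions of~$\cM$ into irreducible summands are exactly the splittings of~$E$ into connected elements for~$\hat\rho$.
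Apply Theorem~\ref{T-KS} to~$\hat\rho$, and note that an equivalence for~$\hat\rho$ preserves~$\rho$.
For a $q$-polymatroid, the direct sum of the resulting linear equivalences preserves the right hand side of~\eqref{e-upper}, and therefore~$\rho$.
\end{proof}

\section{The Irreducible Components via Essential Circuits}\label{S-Whitney}

We now construct the $q$-analogue of Whitney's relation.
From here on~$\cL$ is a subspace lattice, and a \emph{point} is a $1$-dimensional subspace.
For a set~$S$ of points we write $\spn{S}$ for its span.

A $q$-polymatroid is \emph{loopless} if every point has positive rank.
It suffices to consider this case.
Indeed, the points of rank~$0$ span a space~$L$ of rank~$0$, which lies in every flat.
By Theorem~\ref{T-DSSplit}(iii), the space~$L$ and any complement of it decompose~$\cM$, and the restriction to that complement is loopless; compare \cite[Prop.~7.6]{GLJ23}.

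\begin{defi}\label{D-Ess}
A circuit~$C$ of a \qM{} is \emph{essential} if there are no subspaces $X,Y$ of positive rank such that
\[
    C\leq X+Y\quad\text{and}\quad\rho(X)+\rho(Y)<\dim C.
\]
\end{defi}

Every circuit~$C$ of a matroid has the corresponding property.
To see this, let $C\subseteq X\cup Y$, where~$X$ and~$Y$ have positive rank.
Either one of these sets contains~$C$, or both $C\cap X$ and $C\cap Y$ are independent.
In both cases the two ranks add up to at least~$|C|$.

The next result says that~$\cM$ is the freest \qM{} in which its essential circuits are dependent.

\begin{prop}\label{P-Free}
Let $\cM=(E,\rho)$ and $\cN=(E,\tau)$ be \qM{}s. If every essential circuit of~$\cM$ is dependent in~$\cN$, then $\tau\leq\rho$.
\end{prop}

\begin{proof}
Suppose not, and choose~$V$ with $\tau(V)>\rho(V)$ such that $k=\rho(V)$ is minimal.
Then~$V$ has a subspace of dimension $k+1$ that is independent in~$\cN$.
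This subspace is dependent in~$\cM$ and so contains a circuit~$C$ of~$\cM$.
Being independent in~$\cN$, the circuit~$C$ is not essential. Let $X,Y$ be as in Definition~\ref{D-Ess}.
Their ranks in~$\cM$ are positive and add up to at most~$k$, so both are less than~$k$.
The minimality of~$k$ now gives $\tau(C)\leq\tau(X)+\tau(Y)\leq\rho(X)+\rho(Y)<\dim C$, a contradiction.
\end{proof}

\begin{theo}\label{T-Crit}
Let~$\cM$ be a loopless $q$-polymatroid and $E=E_1\oplus\dots\oplus E_t$. The following are equivalent.
\begin{romanlist}
\item $E_1,\ldots,E_t$ decompose~$\cM$.
\item Every connected cyclic flat is contained in some~$E_i$.
\end{romanlist}
If~$\cM$ is a \qM{}, they are also equivalent to:
\begin{enumerate}[label=(iii),topsep=2pt]
\item Every essential circuit is contained in some~$E_i$.
\end{enumerate}
\end{theo}

\begin{proof}
``(i) $\Rightarrow$ (ii)'' is immediate from Theorem~\ref{T-DSSplit}(iii).

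``(ii) $\Rightarrow$ (i)'' We first show that if $Z=A\boxplus A'$ is a cyclic flat, then so is~$A$.
For $Y<A$, Lemma~\ref{L-Add} gives $\nu(Y)+\nu(A')=\nu(Y+A')<\nu(Z)=\nu(A)+\nu(A')$. Thus~$A$ is cyclic.
Let $Y\geq A$ with $\rho(Y)=\rho(A)$.
Then $\rho(Y+Z)\leq\rho(Y)+\rho(A')=\rho(Z)$, and so $Y\leq Z$.
Hence $Y=A\boxplus(Y\cap A')$ and $\rho(Y\cap A')=0$. As~$\cM$ is loopless, $Y=A$. Thus~$A$ is a flat.

Consequently every cyclic flat has a splitting into connected cyclic flats.
Grouping these according to the~$E_i$ in which they lie, we obtain Theorem~\ref{T-DSSplit}(iii).

``(i) $\Rightarrow$ (iii)'' Let~$C$ be a circuit, and let $X\in\cT$ attain equality in~\eqref{e-upper} for $V=C$. Then
\[
   \rho(C\cap X)\leq\sum_i\rho(X_i)=\dim C-1-\delta(C,X)=\dim(C\cap X)-1.
\]
So $C\cap X$ is dependent. This means $C\leq X$, and hence $\sum_i\rho(X_i)=\dim C-1$.
If~$C$ lies in no~$E_i$, then at least two of the~$X_i$ are nonzero, say~$X_1$ is one of them.
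The spaces~$X_1$ and $X_2+\dots+X_t$ then show that~$C$ is not essential.

``(iii) $\Rightarrow$ (i)'' Let $\cN=(E,\tau)$ be the direct sum of the \qM{}s $\cM|_{E_i}$ from Remark~\ref{R-Exist}.
Then $\rho\leq\tau$ by~\eqref{e-upper}.
Since~$\tau$ and~$\rho$ agree on the subspaces of each~$E_i$, Proposition~\ref{P-Free} gives $\tau\leq\rho$.
\end{proof}

\begin{defi}\label{D-Rel}
Let~$\cM$ be a loopless \qM{}, and let $\cP(\cM)$ be the set of points that lie in an essential circuit.
For $x,y\in\cP(\cM)$ write $x\sim y$ if $x=y$ or if~$x$ and~$y$ both belong to an inclusion-minimal member of
\begin{equation}\label{e-rel}
    \{S\subseteq\cP(\cM)\mid\rho(\spn{S})<|S|\}.
\end{equation}
\end{defi}

Read for a matroid, this is Whitney's relation on the elements that are not coloops.
The function $S\mapsto\rho(\spn{S})$ on the set of all points is the rank function of the projectivization matroid of~$\cM$ \cite{Jan23,JPV23}.
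That matroid cannot detect direct sums by itself, as it is connected whenever~$\cM$ is loopless.
Our second main result shows that its restriction to $\cP(\cM)$ does.

\begin{theo}\label{T-Whitney}
Let $\cM=(E,\rho)$ be a loopless \qM.
\begin{alphalist}
\item $\sim$ is an equivalence relation. Let $\cP_1,\ldots,\cP_t$ be its classes and $E_i=\spn{\cP_i}$.
\item The sum $E_1+\dots+E_t$ is direct. For any points $L_1,\ldots,L_m$ such that $E=E_1\oplus\dots\oplus E_t\oplus L_1\oplus\dots\oplus L_m$ we have
\[
   \cM=\cM|_{E_1}\oplus\dots\oplus\cM|_{E_t}\oplus\cM|_{L_1}\oplus\dots\oplus\cM|_{L_m},
\]
and all these summands are irreducible. Every decomposition of~$\cM$ into irreducible summands is of this form.
\item The relation does not change if~$\rho$ is replaced by $\dim$ in~\eqref{e-rel}.
\end{alphalist}
In particular, for $\dim E\geq2$ the \qM{} $\cM$ is irreducible if and only if $\cP(\cM)$ spans~$E$ and is a single class.
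\end{theo}

\begin{proof}
Let $\cP=\cP(\cM)$, and let~$r$ be either of the functions $S\mapsto\rho(\spn{S})$ and $S\mapsto\dim\spn{S}$.
We prove (a) and~(b) for the relation defined by~$r$.
In both cases $(\cP,r)$ is a matroid, and the relation is that of being equal or lying in a common circuit of this matroid.
By Whitney's theorem \cite[Secs.~4.1 and~4.2]{Ox11}, it is an equivalence relation and $r(\cP)=\sum_i r(\cP_i)$.
Moreover, if~$\cP$ is partitioned into sets~$\cQ_j$ with $r(\cP)=\sum_j r(\cQ_j)$, then each class is contained in some~$\cQ_j$.
This proves~(a). We prove~(b) in four steps.

1) Every essential circuit~$C$ lies in some~$E_i$. Indeed, let $x\neq y$ be points of~$C$.
For the first choice of~$r$, extend $\{x,y\}$ to a set of $\dim C$ points that span~$C$. This set is a circuit of $(\cP,r)$.
For the second choice, $x$, $y$ and a third point of $x+y$ form a circuit.

2) The sum of the~$E_i$ is direct. For the second choice of~$r$, this is the identity $r(\cP)=\sum_i r(\cP_i)$.
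For the first choice, the same identity and submodularity give $\rho(E_i\cap\sum_{l\neq i}E_l)=0$, and~$\cM$ is loopless.
By step~1 and Theorem~\ref{T-Crit}, the spaces $E_1,\ldots,E_t,L_1,\ldots,L_m$ decompose~$\cM$.

3) If $F_1,\ldots,F_s$ decompose~$\cM$, then every~$E_i$ lies in some~$F_j$.
Indeed, by Theorem~\ref{T-Crit} the sets $\cQ_j=\{x\in\cP\mid x\leq F_j\}$ partition~$\cP$.
By Theorem~\ref{T-DSSplit} the~$F_j$ form a splitting, and so Lemma~\ref{L-Add} gives $r(\cP)=\sum_j r(\cQ_j)$.

4) Suppose that $A,B$ decompose~$\cM|_{E_i}$.
By Lemma~\ref{L-Assoc} we may replace~$E_i$ by $A,B$ in the decomposition of step~2.
Then step~3 shows that $E_i\leq A$ or $E_i\leq B$. Hence~$\cM|_{E_i}$ is irreducible.
Conversely, let $F_1,\ldots,F_s$ decompose~$\cM$ into irreducible summands.
Write each~$F_j$ as the direct sum of the~$E_i$ contained in it and of some points.
By steps~2 and~3 and Lemma~\ref{L-Assoc}, these spaces decompose~$\cM|_{F_j}$.
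Hence~$F_j$ is one of the~$E_i$ or a point. This proves~(b).

Circuits of~$\cM$ have dimension at least~$2$.
Thus for either choice of~$r$, the~$E_i$ are the ground spaces of the irreducible summands of dimension at least~$2$, and $\cP_i=\{x\in\cP\mid x\leq E_i\}$.
This proves~(c) and the final statement.
\end{proof}

\begin{rem}\label{R-PolyWhitney}
For a loopless $q$-polymatroid, let~$\cP$ be the set of points of the connected cyclic flats and take $r(S)=\dim\spn{S}$.
Then (a) and~(b) remain true. The proof is the same, with Theorem~\ref{T-Crit}(ii) in place of~(iii).
For \qM{}s with $0,E\in\cZ(\cM)$, the proof of \cite[Thm.~7.15]{GLJ23} already shows that the irreducible summands are unique as subspaces.
What Theorem~\ref{T-Whitney} adds is their description by an equivalence relation.
\end{rem}

Definition~\ref{D-Rel} departs from the literal translation of Whitney's relation in two ways.
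It discards some circuits, and it admits sets~$S$ whose points come from several circuits.
The next example shows that both changes are needed.

\begin{exa}\label{E-NotTrans}
Consider the \qM{} $\cM_\cV$ of Example~\ref{E-Spread} with $|\cV|\geq2$.
Its circuits are the members of~$\cV$ and the $3$-dimensional spaces that contain no member of~$\cV$.
Call a point covered if it lies in a member of~$\cV$.

Let $W\notin\cV$ have dimension~$2$.
It has $q+1$ points and lies in $q+1$ spaces of dimension~$3$.
Such a space contains $V\in\cV$ if and only if $V\cap W\neq0$ and the space equals $V+W$, and it contains at most one member of~$\cV$.
Hence~$W$ lies in a circuit if and only if not all its points are covered.
\begin{alphalist}
\item \emph{Lying in a common circuit is not a transitive relation.}
Take a $2$-spread of~$E$ and a $2$-dimensional space~$W$ that does not belong to it.
Let~$\cV$ consist of the $q+1$ members of the spread that meet~$W$.
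Only $(q+1)^2$ of the $(q+1)(q^2+1)$ points are covered, so there is an uncovered point~$z$.
For distinct points $x,y$ of~$W$, both $x+z$ and $y+z$ lie in circuits, whereas $x+y=W$ does not.
\item If $|\cV|=2$, then any two points lie in a common circuit, although~$\cM_\cV$ is reducible.
\item The essential circuits are exactly the members of~$\cV$, because~$E$ is the sum of two spaces of rank~$1$.
So no essential circuit links two members of~$\cV$, although~$\cM_\cV$ is irreducible for $|\cV|\geq3$.
In that case the links come from sets~$S$ of three collinear points in three different members.
\end{alphalist}
\end{exa}

The components of a matroid on~$n$ elements can be read off from the fundamental circuits of one basis, and hence from $O(n^2)$ rank values~\cite{Kro77}.
We close by showing that Theorem~\ref{T-Whitney} has no comparable shortcut.

\begin{prop}\label{P-NoLocal}
For $n\geq4$ there is a reducible \qM{} $\cM$ on~$\F^n$ with the following property.
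There are at least $\frac38q^{\lfloor n^2/4\rfloor}$ subspaces~$B$ such that lowering the single value $\rho(B)$ by~$1$ produces an irreducible \qM.
\end{prop}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and $\cM=\cU_{1,2}\oplus\cU_{k-1,n-2}$ on $E=E_1\oplus E_2$.
Its cyclic flats are $0,E_1,E_2,E$.
By Lemma~\ref{L-CF}, a $k$-dimensional space~$V$ is independent if and only if $\dim(V\cap E_1)\leq1$ and $\dim(V\cap E_2)\leq k-1$.

Write $E_2=B_0\oplus B_1$ with $\dim B_0=k$.
Let~$B$ be the graph of a linear map $B_0\to E_1\oplus B_1$ whose $E_1$-component is surjective.
The number of such spaces is
\[
  (q^k-1)(q^k-q)\,q^{k(n-k-2)}\geq\tfrac38q^{k(n-k)}=\tfrac38q^{\lfloor n^2/4\rfloor}.
\]
We have $B\cap E_1=0$ and $\dim(B\cap E_2)=k-2$.
Therefore every $k$-dimensional space~$B'$ with $\dim(B\cap B')\geq k-1$ is independent.

Lower $\rho(B)$ from~$k$ to $k-1$. Boundedness and monotonicity are preserved.
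Submodularity needs to be checked only for pairs $B,V$ with~$V$ incomparable to~$B$.
For $v\in V\setminus B$, the space $(B\cap V)+\spn{v}$ lies in a space~$B'$ as above.
Thus $\rho(V)\geq\dim(B\cap V)+1$, and
\[
   \rho(B+V)+\rho(B\cap V)\leq k+\dim(B\cap V)\leq(k-1)+\rho(V).
\]
Hence we obtain a loopless \qM.

In this \qM{}, $E_1$, $E_2$ and~$B$ are flats with restrictions $\cU_{1,2}$, $\cU_{k-1,n-2}$ and $\cU_{k-1,k}$.
For $0<a<b$ the ground space of~$\cU_{a,b}$ is cyclic.
It is also connected, since $\min\{a,c\}+\min\{a,b-c\}>a$ for $0<c<b$.
So by Theorem~\ref{T-Crit}, two nonzero spaces that decompose the new \qM{} must be~$E_1$ and~$E_2$, and one of them must contain~$B$.
This is impossible.
\end{proof}

The space~$\F^n$ has fewer than $\sum_j4q^{j(n-j)}<12\,q^{\lfloor n^2/4\rfloor}$ subspaces.
Thus any deterministic procedure that decides irreducibility from rank values must, in the worst case, inspect more than $1/32$ of all of them.

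\end{document}
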